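\documentclass[12pt]{article}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\pmax}{\mathbb{P}_{\mathrm{max}}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ADR}{\mathsf{AD}_{\mathbb{R}}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\less}{\mathord{<}}
\newcommand{\restrict}{\mathord{\upharpoonright}}

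\title{A short proof of the failures of square in $\pmax$ extensions of Chang models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a simpler proof of the theorem of Larson and Sargsyan that $\square(\omega_3,\omega)$ and $\square(\omega_4,\omega)$ fail in a $\ZFC$ extension of a Chang-type model of determinacy. Their analysis of the choiceless ground model is replaced by one distributivity lemma and a L\"owenheim--Skolem argument carried out after Choice has been forced.
\end{abstract}

\section{Introduction}

Inside a model of determinacy one can form bounded versions of Chang's model \cite{Chang}, by taking the countable sequences from an ordinal $\lambda$ and closing under ordinal definability. Larson and Sargsyan \cite{LS} showed that, for suitable $\lambda$, forcing over such a model with Woodin's $\pmax$ and then adding Cohen subsets of $\omega_3$ and $\omega_4$ gives a model of $\ZFC+\MM^{++}(\cont)$ in which square fails at both cardinals. In this paper we give a simpler proof of their result, with the same hypotheses and conclusion (Theorem \ref{main}).

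Sargsyan \cite{Sargsyan} obtained these hypotheses from a Woodin limit of Woodin cardinals. Together with \cite{JSSS}, the theorem therefore shows that, relative to this large cardinal, a $\mathsf{K}^c$ construction can fail to converge. Blue, Larson and Sargsyan have since used larger ground models to make square fail at more of the $\omega_n$'s \cite{BLS1}, and then at all ordinals of cofinality greater than $\omega_1$ \cite{BLS2}.

The proof in \cite{LS} has two parts. The first comes from \cite{CLSSSZ}. It finds a thread in an extension of the ambient determinacy model and observes that the thread is definable. We keep this argument, and prove it in Section \ref{threadsec}. The second and longer part shows that the two Cohen forcings are well behaved. It studies the levels of the choiceless Chang model, establishing strong regularity of $\lambda$, reflection of subsets into the levels below $\lambda$, closure under $\omega_1$- and $\omega_2$-sequences, and the principles $\DC_{\aleph_2}$ and $\DC_{\aleph_3}$. The treatment in \cite{BLS2} also passes through strong regularity, choiceless reflection and Dependent Choice. We avoid this study by changing the order of the argument.
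\begin{itemize}
\item Choice and the preservation of cardinals come first. They follow from one lemma of $\ZF$, applied twice, which needs no bound on the number of forcing conditions.
\item The conditions are then counted in the final model. Choice holds there, so G\"odel's usual hull argument applies.
\item Once the conditions are indexed by $\lambda^\omega$, the only closure property left to check concerns $\omega_1$-sequences of ordinals.
\end{itemize}

Several of the devices used in these steps are borrowed. Lemma \ref{distlem} combines the closing-off argument of \cite[Section 3]{LS} (see also \cite{HS}) with the elimination of ordinal parameters used there, which is a standard consequence of Blass's small violations of choice \cite{Blass, RS}. The descent from $\lambda$ to $\kappa$ to the reals in Lemma \ref{seqlem}, and the use there of Woodin's covering theorem, also follow \cite{LS}. No lemma of \cite{LS} is assumed. We quote only standard facts about determinacy, Woodin's theorems on $\pmax$, and Todorcevic's theorem on square, all of which are quoted in \cite{LS} as well.

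\subsection{Square principles}

\begin{definition}
A \emph{coherent sequence} on an ordinal $\gamma$ is a sequence $\cC=\langle \cC_\alpha:\alpha<\gamma\rangle$ such that
\begin{itemize}
\item each $\cC_\alpha$ is a nonempty countable set of closed cofinal subsets of $\alpha$;
\item $C\cap\beta\in\cC_\beta$ whenever $\beta<\alpha$ is a limit point of some $C\in\cC_\alpha$.
\end{itemize}
A \emph{thread} through $\cC$ is a club $E\subseteq\gamma$ with $E\cap\alpha\in\cC_\alpha$ at all of its limit points $\alpha<\gamma$. The principle $\square(\gamma,\omega)$ says that some coherent sequence on $\gamma$ has no thread.
\end{definition}

We write $\PFA(\cont)$ and $\MM^{++}(\cont)$ for the restrictions of $\PFA$ and $\MM^{++}$ to partial orders of cardinality at most $\cont$. The second implies the first. When $\cont=\aleph_2$, all the objects mentioned in $\MM^{++}(\cont)$ (partial orders, dense sets, filters and names for subsets of $\omega_1$) can be coded by subsets of $\omega_2$. So two transitive models of $\ZFC+\cont=\aleph_2$ with the same $\cP(\omega_2)$ agree about this axiom.

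We use Todorcevic's theorem in the following local form, as do \cite{CLSSSZ} and \cite{LS}.

\begin{theorem}[Todorcevic \cite{Todorcevic}]\label{todthm}
Assume $\ZFC+\PFA(\cont)+\cont=\aleph_2$. If $\gamma<\omega_3$ has cofinality $\omega_2$, then every coherent sequence on $\gamma$ has a thread.
\end{theorem}

\subsection{Surjections}

Following \cite{BLS2}, we write $X\lesssim Y$ when $X$ is empty or a surjective image of $Y$. This relation is transitive, and $X\lesssim Y$ implies $\cP(X)\lesssim\cP(Y)$. The partial order $\Add(\delta,1)$ is $2^{<\delta}$, ordered by extension. The following facts are provable in $\ZF$.
\begin{itemize}
\item[(S1)] If $\mu$ is an infinite cardinal, then $\Add(\mu^+,1)\lesssim\cP(\mu)$. Indeed, a condition is determined by a wellordering of a subset of $\mu$ together with a subset of its field.
\item[(S2)] If $g\subseteq\bbP$ is generic over a model $M'$ and $b\in M'$, then in $M'[g]$ we have $\cP(b)\lesssim\cP(\bbP\times b)^{M'}$. The surjection sends $B$ to $\{y:\exists p\in g\ (p,y)\in B\}$.
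\item[(S3)] If $\delta$ is regular and every function from $\bbP$ to $\delta$ is bounded, then $\bbP$ preserves the regularity of $\delta$. Indeed, let $\dot f$ name a function from some $\alpha<\delta$ to $\delta$. For each $i<\alpha$ the possible values of $\dot f(i)$ have supremum below $\delta$, and these suprema are bounded in $\delta$.
\end{itemize}

\subsection{Chang models and $\bowtie_\lambda$}

Throughout, $\bbR$ is $\omega^\omega$, and for an ordinal $\alpha$ the set $\alpha^\omega$ is computed in $V$. The collection of sets of reals of Wadge rank below $\alpha$ is $\Delta_\alpha$. The theory $\ddagger$ is
\[\ZF+\ADR+V=L(\cP(\bbR))+\text{``$\Theta$ is regular''}.\]
It implies $\DC$ and $\AD^+$ (see \cite{Solovay, LarsonAD}).

Let $\cH$ be the definable class of pairs of ordinals which codes the membership relation of $\HOD$ through its canonical wellordering, and let $\cH\restrict\gamma=\cH\cap(\gamma\times\gamma)$. Set
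\[\bC_\gamma=L(\cH\restrict\gamma,\gamma^\omega),\qquad \bC^+_\gamma=\HOD_{\gamma^\omega}.\]
The structure $\bC^-_\gamma$ consists of the first $\gamma$ levels of the hierarchy constructed relative to $\cH$ with the members of $\alpha^\omega$ inserted at stage $\alpha+1$. It appears only in the next definition.

\begin{definition}[\cite{LS}]\label{joindef}
Let $\lambda$ be an ordinal and let $\kappa=\Theta^{\bC_\lambda}$. Then $\bowtie_\lambda$ is the conjunction of the following statements.
\begin{enumerate}
\item $\kappa<\Theta$ is regular and belongs to the Solovay sequence.
\item In $\bC^+_\lambda$, $\lambda$ is regular and equal to $\kappa^+$.
\item $\cP(\bbR)\cap\bC^-_\lambda=\cP(\bbR)\cap\bC^+_\lambda=\Delta_\kappa$.
\item $\cP(\kappa^\omega)\cap\bC_\lambda=\cP(\kappa^\omega)\cap\bC^+_\lambda$.
\item $\cf(\lambda)\geq\kappa$.
\end{enumerate}
\end{definition}

Assume $\ddagger+{\bowtie_\lambda}$ and write $M$ for $\bC^+_\lambda$. We record four basic facts.
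\begin{itemize}
\item[(D1)] $\Theta^M=\kappa>\omega_2$, and $\Delta_\alpha\lesssim\bbR$ in $M$ for each $\alpha<\kappa$, by Wadge's lemma. Since $\Theta$ is a limit cardinal, $\lambda\leq\kappa^+<\Theta$. By clause 5, $\lambda^\omega=\bigcup_{\beta<\lambda}\beta^\omega$.
\item[(D2)] $L(\Delta_\kappa)$ satisfies $\ddagger$. Here we use the known facts that a regular $\kappa<\Theta$ on the Solovay sequence is a limit of that sequence, and that $L(\Delta_\kappa)\models\ADR$ for any such limit (Woodin; see \cite{LarsonAD} and \cite[Section 2]{CLSSSZ}). As $L(\Delta_\kappa)\subseteq M$, its sets of reals are the members of $\Delta_\kappa$, and its $\Theta$ is $\kappa$.
\item[(D3)] A subset of $M$ which is definable in $V$ from members of $M$ belongs to $M$. This is immediate from the definition of $\HOD_{\lambda^\omega}$.
\item[(D4)] In any set generic extension of $M$, each set $b$ satisfies $b\lesssim\eta\times\lambda^\omega$ for some ordinal $\eta$. For nonempty $b\in M$, send $(\xi,x)$ to the $\xi$th set ordinal definable from $x$ in $V$ if that set is in $b$, and to a fixed member of $b$ otherwise. For large $\eta$ this map is onto, and it is in $M$ by (D3). The general case follows by evaluating names.
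\end{itemize}

\subsection{$\pmax$}

The partial order $\pmax$ is a definable subset of $H(\omega_1)$, so $\pmax\lesssim\bbR$ in each inner model containing $\bbR$. Everything else that we need about it is in the following theorem. Part 1 is \cite[Theorem 9.39]{Woodin}, and part 2 belongs to the basic analysis in Chapters 4 and 9 of \cite{Woodin}. Part 3 is the covering theorem \cite[Theorem 3.45]{Woodin}, whose hypothesis holds in $L(A,\bbR)[G]$ by \cite[Theorem 9.32]{Woodin}.

\begin{theorem}[Woodin]\label{woodinthm}
Let $M_0$ be a model of $\ddagger$, and let $(G,J)$ be $M_0$-generic for $\pmax*\Add(\omega_3,1)$.
\begin{enumerate}
\item $M_0[G,J]\models\ZFC+\MM^{++}(\cont)+\cont=\aleph_2$.
\item $M_0[G,J]$ has the same reals, $\omega_1$ and $\omega_2$ as $M_0$. Its $H(\omega_2)$ is contained in $L(\bbR)[G]$, which satisfies $\ZFC+2^{\aleph_0}=2^{\aleph_1}=\aleph_2$.
\item Let $A\in M_0$ be a set of reals. Each bounded subset of $\Theta^{L(A,\bbR)}$ of cardinality at most $\aleph_1$ in $L(A,\bbR)[G]$ is contained in a member of $L(A,\bbR)$ which has cardinality $\aleph_1$ in $L(A,\bbR)$.
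\end{enumerate}
\end{theorem}

We can now state the main theorem of \cite{LS}.

\begin{theorem}[Larson--Sargsyan]\label{main}
Assume $\ddagger+{\bowtie_\lambda}$, and let $\kappa=\Theta^{\bC_\lambda}$. If $(G,H,K)$ is $V$-generic for
\[(\pmax*\Add(\kappa,1)*\Add(\lambda,1))^{\bC^+_\lambda},\]
then
\[\bC^+_\lambda[G,H,K]\models\ZFC+\MM^{++}(\cont)+\neg\square(\omega_3,\omega)+\neg\square(\omega_4,\omega).\]
\end{theorem}

From now on $\kappa$, $\lambda$, $G$, $H$ and $K$ are as in the theorem, and
\[M=\bC^+_\lambda,\quad N=M[G,H,K],\quad \bbQ_\kappa=\Add(\kappa,1)^{M[G]},\quad \bbQ_\lambda=\Add(\lambda,1)^{M[G,H]}.\]
So that our outer models satisfy Choice, we also fix a $V[G,H,K]$-generic filter $J$ for $\bbJ=\Add(\omega_3,1)^{V[G]}$, and let $W=V[G,J]$. By the product lemma, $J$ is generic over $V[G]$, $H$ is generic over $W$, and $K$ is generic over $W[H]$. Thus Theorem \ref{woodinthm} applies to $W$. Since $L(\bbR)[G]\subseteq M[G]\subseteq W$, part 2 of that theorem shows that
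\begin{equation}\label{arith}
H(\omega_2)^W\subseteq M[G]\quad\text{and}\quad M[G]\models|\bbR|=|\omega_2^{<\omega_2}|=\aleph_2.
\end{equation}

\section{Threading coherent sequences}\label{threadsec}

In this section we derive Theorem \ref{main} from two statements.
\begin{itemize}
\item[(I)] $N$ satisfies $\ZFC+\MM^{++}(\cont)$, $\kappa=\omega_3$ and $\lambda=\omega_4$.
\item[(II)] In $W$, both $\kappa$ and $\lambda$ have cardinality and cofinality $\omega_2$. The partial orders $\bbQ_\kappa$ (in $W$) and $\bbQ_\lambda$ (in $W[H]$) are $\less\omega_2$-directed closed and have cardinality at most $\aleph_2$.
\end{itemize}
Statement (I) is proved in Lemmas \ref{cardlem} and \ref{mmlem}, and statement (II) in Lemmas \ref{seqlem} and \ref{closedlem}. The derivation is that of \cite[Theorem 7.3]{CLSSSZ} and \cite[Section 2]{LS}. It starts with the local form of a standard preservation argument (see \cite{LarsonSep}).

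\begin{lemma}[$\ZFC$]\label{preslem}
The statement $\PFA(\cont)+\cont=\aleph_2$ is preserved by every $\less\omega_2$-directed closed partial order $\bbQ$ of cardinality at most $\aleph_2$.
\end{lemma}

\begin{proof}
As $\bbQ$ adds no $\omega_1$-sequences, it preserves $\cont=\aleph_2$. Suppose that $q$ forces $\dot\bbP$ to be a proper partial order on a subset of $\omega_2$, with dense subsets $\dot D_i$ $(i<\omega_1)$. The pairs $(r,\check\xi)$ with $r\leq q$ and $r\Vdash\check\xi\in\dot\bbP$ form a dense subset of the proper iteration $(\bbQ\restrict q)*\dot\bbP$, and there are at most $\aleph_2$ of them. By $\PFA(\cont)$ there is a directed set $F$ of such pairs which contains, for each $i$, some $(r,\check\xi)$ with $r\Vdash\check\xi\in\dot D_i$. We may shrink $F$ to have size at most $\aleph_1$. Any lower bound for the first coordinates of $F$ then forces that the second coordinates generate a filter meeting every $\dot D_i$.
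\end{proof}

\begin{lemma}\label{deflem}
If $E\subseteq\lambda$ is definable in $W[H,K]$ from a member of $N$, then $E\in N$.
\end{lemma}

\begin{proof}
Let $\bbP\in M$ be the iteration in Theorem \ref{main}. Suppose that $E$ is defined by $\varphi(\xi,z)$, where $z$ is the value of a $\bbP$-name $\dot z\in M$. The model $W[H,K]$ is an extension of $V[G,H,K]$ by the weakly homogeneous partial order $\bbJ$. So $\xi\in E$ if and only if, in $V[G,H,K]$, every condition in $\bbJ$ forces $\varphi(\xi,z)$. Let $\dot\bbJ$ be the canonical name for $\bbJ$, and define in $V$
\[B=\{(r,\xi)\in\bbP\times\lambda: r\Vdash_{\bbP}\text{``every condition in $\dot\bbJ$ forces $\varphi(\check\xi,\dot z)$''}\}.\]
Then $B\in M$ by (D3), and $E=\{\xi:\exists r\in G*H*K\ (r,\xi)\in B\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} from (I) and (II)]
Let $\gamma$ be $\kappa$ or $\lambda$, and let $\cC$ be a coherent sequence on $\gamma$ in $N$. By (I), it suffices to find a thread in $N$.

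Work in $W[H,K]$. By (II) and two applications of Lemma \ref{preslem}, $\PFA(\cont)+\cont=\aleph_2$ holds. Since $H$ and $K$ add no $\omega_1$-sequences to $W$, the ordinal $\gamma$ still has cardinality and cofinality $\omega_2$. So $\cC$ has a thread, by Theorem \ref{todthm}.

Any family of at most $\aleph_1$ threads has a common limit point $\alpha<\gamma$ above the first difference of each pair from the family. The intersections of these threads with $\alpha$ are distinct members of $\cC_\alpha$, so the family is countable. Hence there are only countably many threads, and we may choose such an $\alpha$ for the family of all of them. Each thread $E$ is then definable from $\cC$, $\alpha$ and $E\cap\alpha$. As $E\cap\alpha\in\cC_\alpha\subseteq N$, Lemma \ref{deflem} gives $E\in N$.
\end{proof}

\section{Choice and cardinals in $N$}

This section proves (I). The following lemma handles both Cohen forcings. It places no restriction on the ordinal $\eta$, which is why we can apply it before knowing the size of $\bbQ_\lambda$.

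\begin{lemma}[$\ZF$]\label{distlem}
Let $\mu$ be an infinite cardinal such that $|\mu^{<\mu}|=\mu$ and $\delta=\mu^+$ is regular. Let $S$ be the union of a $\subseteq$-increasing sequence $\langle S_\alpha:\alpha<\delta\rangle$ of sets of cardinality at most $\mu$. Suppose that $\Add(\delta,1)\lesssim\eta\times S$ for some ordinal $\eta$. Then $\Add(\delta,1)$ adds no $\mu$-sequences of ordinals, and forces that $\delta$ is regular and $|\delta^{<\delta}|=\delta$.
\end{lemma}

\begin{proof}
Fix a surjection $F\colon\eta\times S\to\Add(\delta,1)$, a condition $p$, and a sequence $\langle D_i:i<\mu\rangle$ of dense open sets. We find an extension of $p$ lying in every $D_i$.

Given a sequence $s$ from $S$ of length at most $\mu$, try to define conditions $p^s_i$, for $i$ in the domain of $s$, by recursion. Let $p^s_i=F(\xi,s(i))$, where $\xi$ is least such that this condition lies in $D_i$ and extends $p$ and all $p^s_j$ for $j<i$. Call $s$ \emph{good} if such a $\xi$ exists at every step. A sequence of limit length is good if its proper initial segments are. If $s$ is good of length $i<\mu$, then $p\cup\bigcup_{j<i}p^s_j$ is a condition, since $\delta$ is regular. It has an extension $F(\xi,x)\in D_i$, and then $s^\frown\langle x\rangle$ is good.

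Define a continuous increasing sequence $\langle\beta_i:i\leq\mu\rangle$ below $\delta$, starting with $\beta_0=0$. Let $\beta_{i+1}>\beta_i$ be least such that each good $s\colon i\to S_{\beta_i}$ has a good extension $s^\frown\langle x\rangle$ with $x\in S_{\beta_{i+1}}$. It exists because there are at most $\mu$ such $s$ and $\delta$ is regular. Now fix one wellordering of $S_{\beta_\mu}$. Build a good $s$ of length $\mu$ by taking $s(i)$ to be the first member of $S_{\beta_{i+1}}$ which keeps the sequence good. Then $\bigcup_{i<\mu}p^s_i$ is the desired condition.

It follows that no $\mu$-sequences of ordinals are added. So $\delta$ remains regular, and $2^{<\delta}$ is unchanged. By genericity, each member of $2^{<\delta}$ occurs as a segment of the generic function, so $|2^{<\delta}|=\delta$ in the extension. Finally, each member of $\delta^{<\delta}$ has bounded range, and so is coded by a member of $2^{<\delta}$.
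\end{proof}

\begin{lemma}\label{cardlem}
$N$ satisfies $\ZFC$, $\kappa=\omega_3$, $\lambda=\omega_4$ and $|\kappa^{<\kappa}|=\kappa$. It has the same subsets of $\omega_2$ as $M[G]$.
\end{lemma}

\begin{proof}
In $M$, a set of ordinals which is an image of $\bbR$ has ordertype less than $\kappa$. So $\kappa$ and $\lambda$ are regular in $M[G]$, by (S3). By (D1) and (\ref{arith}), each $\alpha<\kappa$ and each $\Delta_\alpha$ $(\alpha<\kappa)$ has cardinality at most $\aleph_2$ in $M[G]$. Thus $\kappa=\omega_3$ in $M[G]$, and there (S1) and (S2) give
\begin{equation}\label{qkappa}
\bbQ_\kappa\lesssim\cP(\bbR)^{M[G]}\lesssim\cP(\pmax\times\bbR)^M\lesssim\Delta_\kappa.
\end{equation}
Apply Lemma \ref{distlem} in $M[G]$ with $\mu=\omega_2$ and $S_\alpha=\Delta_\alpha$. We get that $H$ adds no $\omega_2$-sequences of ordinals, and that $\kappa$ is regular and $|\kappa^{<\kappa}|=\kappa$ in $M[G,H]$.

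In $M[G]$, a function from $\Delta_\kappa$ to $\lambda$ is bounded on each $\Delta_\alpha$ $(\alpha<\kappa)$, and hence bounded. By (\ref{qkappa}) and (S3), $\lambda$ is regular in $M[G,H]$. In that model, then, $\lambda=\kappa^+$ and $|\beta^\omega|\leq\kappa$ for all $\beta<\lambda$. By (D1) and (D4), Lemma \ref{distlem} applies in $M[G,H]$ with $\mu=\kappa$ and $S_\beta=\beta^\omega$. So $K$ adds no $\kappa$-sequences of ordinals, and $\lambda^\omega$ is wellorderable in $N$. By (D4) again, $N$ satisfies Choice.
\end{proof}

\begin{lemma}\label{mmlem}
$N\models\MM^{++}(\cont)$.
\end{lemma}

\begin{proof}
Each set of reals in $M[G]$ is computed, as in (S2), from $G$ and a subset of $\pmax\times\bbR$ lying in $L(\Delta_\kappa)$. Since $L(\bbR)[G]$ contains a bijection between $\bbR$ and $\omega_2$, the models $L(\Delta_\kappa)[G]$ and $M[G]$ have the same subsets of $\omega_2$. They therefore have the same $\Add(\omega_3,1)$, namely $\bbQ_\kappa$. By (D2) and Theorem \ref{woodinthm}, $L(\Delta_\kappa)[G,H]$ satisfies $\ZFC+\MM^{++}(\cont)+\cont=\aleph_2$. By Lemma \ref{cardlem}, this inner model of $N$ contains $\cP(\omega_2)^N$, so $N$ satisfies the axiom too.
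\end{proof}

\section{Counting conditions}

We next show that both Cohen forcings are images of $\lambda^\omega$. The first lemma is a statement about $M$, but we prove it by taking a hull in $N$.

\begin{lemma}\label{hulllem}
In $M$, $\cP(\kappa^\omega)\lesssim\lambda^\omega$.
\end{lemma}

\begin{proof}
For $\beta\leq\lambda$, let $T_\beta$ be the transitive closure of $\{\cH\restrict\beta,\beta^\omega\}$, so that $\bC_\lambda=L(T_\lambda)$. Let $Z=\bigcup_{\beta<\lambda}L_\lambda(T_\beta)$. Each member of $Z$ is definable over some $L_\eta(T_\beta)$, with $\beta,\eta<\lambda$, from $\cH\restrict\beta$, $\beta^\omega$, and finitely many ordinals below $\lambda$ and members of $\beta^\omega$. A single element of $\lambda^\omega$ can code $\beta$, $\eta$, the formula and these finitely many parameters. The decoding map is definable in $V$ from $\lambda$, so $Z\lesssim\lambda^\omega$ in $M$, by (D3). It remains to show that each $a\in\cP(\kappa^\omega)^M$ is in $Z$.

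By clause 4 of $\bowtie_\lambda$, there is an $\eta$ with $a\in L_\eta(T_\lambda)$. Work in $N$, where Choice holds, $\kappa^{\aleph_0}=\kappa$ and $\lambda=\kappa^+$. For a large regular $\chi$, take $Y\prec H(\chi)$ of cardinality $\kappa$, closed under $\omega$-sequences, with
\[(\kappa+1)\cup\{a,\eta,\lambda,\cH\restrict\lambda,\lambda^\omega\}\subseteq Y.\]
Then $\beta=Y\cap\lambda$ is an ordinal between $\kappa$ and $\lambda$, and $Y\cap\lambda^\omega=\beta^\omega$. The transitive collapse $\pi$ of $Y$ fixes each member of $\beta^\omega$. So it fixes $a$, and it sends $\lambda^\omega$ to $\beta^\omega$ and $\cH\restrict\lambda$ to $\cH\restrict\beta$. By the absoluteness of relative constructibility, $a\in L_{\pi(\eta)}(T_\beta)$. Since $|Y|=\kappa$, we have $\pi(\eta)<\lambda$.
\end{proof}

\begin{lemma}\label{countlem}
$\bbQ_\kappa\lesssim\lambda^\omega$ in $M[G]$, and $\bbQ_\lambda\lesssim\lambda^\omega$ in $M[G,H]$.
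\end{lemma}

\begin{proof}
As $\Delta_\kappa\subseteq\cP(\kappa^\omega)^M$, Lemma \ref{hulllem} and (\ref{qkappa}) give a surjection $e\colon\lambda^\omega\to\bbQ_\kappa$ in $M[G]$. In $N$, $\bbQ_\kappa$ has cardinality $\kappa$ and $\lambda$ is regular, so $e[\beta^\omega]=\bbQ_\kappa$ for some $\beta<\lambda$. Since $|\beta|\leq\kappa$ in $M$, it follows that $\bbQ_\kappa\lesssim\kappa^\omega$ in $M[G]$. Using (S1), (S2) twice, and Lemma \ref{hulllem}, we then have in $M[G,H]$
\begin{align*}
\bbQ_\lambda&\lesssim\cP(\kappa)^{M[G,H]}\lesssim\cP(\bbQ_\kappa\times\kappa)^{M[G]}\lesssim\cP(\kappa^\omega)^{M[G]}\\
&\lesssim\cP(\pmax\times\kappa^\omega)^M\lesssim\cP(\kappa^\omega)^M\lesssim\lambda^\omega.\qedhere
\end{align*}
\end{proof}

\section{$\omega_1$-closure in $W$}

The two lemmas of this section give (II), and so finish the proof of Theorem \ref{main}.

\begin{lemma}\label{seqlem}
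In $W$, $|\lambda^\omega|=\aleph_2$, both $\kappa$ and $\lambda$ have cofinality $\omega_2$, and every function from $\omega_1$ to $\lambda^\omega$ belongs to $M[G]$.
\end{lemma}

\begin{proof}
Since $\lambda<\Theta$, there are a set of reals $A\in V$ and a surjection $\rho\colon\bbR\to\lambda$ in $L(A,\bbR)$. Hence $|\lambda^\omega|=\cont=\aleph_2$ in $W$. Each $f\colon\omega_1\to\lambda$ in $W$ is the composition of $\rho$ with an $\omega_1$-sequence of reals, so $f\in L(A,\bbR)[G]$ by part 2 of Theorem \ref{woodinthm}. By part 3, the range of $f$ is covered by a set of cardinality $\aleph_1$ in $V$. As $\kappa$ and $\lambda$ have cofinality greater than $\omega_1$ in $V$, they have cofinality $\omega_2$ in $W$.

For the last claim, identify $\omega_1\times\omega$ with $\omega_1$, so that it suffices to consider $f\colon\omega_1\to\lambda$. The range of $f$ is contained in some $\beta<\lambda$, and $M$ contains an injection $u\colon\beta\to\kappa$. The range of $u\circ f$ is contained in some $\alpha<\kappa$, and $M[G]$ contains an injection $v\colon\alpha\to\omega_2$. Now $v\circ u\circ f$ is in $H(\omega_2)^W$, and so in $M[G]$ by (\ref{arith}). Hence $f\in M[G]$.
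\end{proof}

\begin{lemma}\label{closedlem}
The partial orders $\bbQ_\kappa$ (in $W$) and $\bbQ_\lambda$ (in $W[H]$) are $\less\omega_2$-directed closed and have cardinality at most $\aleph_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{countlem}, there is a surjection $e\colon\lambda^\omega\to\bbQ_\kappa$ in $M[G]$, so $|\bbQ_\kappa|\leq\aleph_2$ in $W$. In $W$, a nonempty directed set $D\subseteq\bbQ_\kappa$ of size at most $\aleph_1$ is the range of $e\circ f$ for some $f\colon\omega_1\to\lambda^\omega$. By Lemma \ref{seqlem}, $e\circ f\in M[G]$. As $\kappa$ is regular there, $\bigcup D$ is a condition, and it is a lower bound for $D$.

It follows that $H$ adds no $\omega_1$-sequences to $W$, so Lemma \ref{seqlem} remains true in $W[H]$. The same argument now applies to $\bbQ_\lambda$, with $M[G,H]$ and $W[H]$ in place of $M[G]$ and $W$.
\end{proof}

\section{Further work}

The proof uses a little less than $\bowtie_\lambda$. The structure $\bC^-_\lambda$ plays no role, and clause 5 can be weakened to $\cf(\lambda)\geq\omega_2$. Clause 4 enters only in Lemma \ref{hulllem}, so statement (I) holds without it. Larson and Sargsyan ask whether the theorem remains true when the sets $\cC_\alpha$ are allowed to have cardinality $\aleph_1$. We do not settle this. Our argument needs their countability in Section \ref{threadsec}, to single out a thread by one of its initial segments.

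\end{document}
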